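\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\overline{\mathbb{X}}}
\newcommand{\M}{\overline{\mathbb{M}}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Rew}{\mathrm{Rew}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\Int}[1]{{\textstyle\int_{#1}}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}\;}

\title{A Short Soundness Proof for Higher-Moment Ranking Supermartingales via Nested Affine Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kura, Urabe and Hasuo showed that vector-valued ranking supermartingales bound the higher moments of the runtime of a randomized program. We give a shorter proof. Along each run, the powers of the elapsed time are computed by nesting affine maps, one per configuration. Since affine maps commute with integrals, the theorem follows by rearranging one iterated integral. The proof covers demonic nondeterminism, continuous distributions and arbitrary nonnegative rewards. It needs neither the fixed points and shifted schedulers of the original proof, nor the moment semiring and auxiliary process of the later approach by Wang, Hoffmann and Reps.
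\end{abstract}

\section{Introduction}
The runtime of a randomized program is a random variable, and one often wants a guarantee that it rarely exceeds a deadline. \emph{Ranking supermartingales}~\cite{CS13} certify a bound on its mean by inequalities that involve one program step at a time. A bound on the mean, however, gives only a weak bound on the tail.

\paragraph{The Problem: Soundness for Higher Moments}
Kura, Urabe and Hasuo~\cite{KUH19} obtained better tail bounds from vector-valued certificates. Their main theorem (\cite[Thm.~3.13]{KUH19}, extended to rewards in \cite[App.~C.4]{KUH19}) is the following.
\begin{center}
\begin{tabular}{rl}
\textbf{Given:} & a ranking supermartingale $(\eta_1,\dots,\eta_K)$ for $K$-th moments\\
\textbf{Then:} & from each configuration $c$ in the invariant, under each scheduler,\\
& the accumulated reward $R$ satisfies $\E[R^k]\le\eta_k(c)$ for $1\le k\le K$
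\end{tabular}
\end{center}

We know of two main routes to this theorem. The original proof derives a recursion between the truncated moments under a scheduler and those under its shifts, and compares them with a least fixed point. Wang, Hoffmann and Reps~\cite{WHR21}, working without nondeterminism, make moment vectors into a semiring. They use its laws to analyze a process that combines the cost spent with the certificate.

\paragraph{The Method: Nested Affine Maps}
We do the algebra on a single run, before taking any expectation. Each configuration $c$ gets an affine map $\Phi_c$. This is the time-elapse function of~\cite{KUH19} outside the destination, and the zero map inside it. The reward $R_n$ collected in the first $n$ steps of a run $c_0c_1\dots$ satisfies
\[
(R_n,R_n^2,\dots,R_n^K)=\Phi_{c_0}\Phi_{c_1}\cdots\Phi_{c_{n-1}}(0).
\]
Taking the expectation puts $n$ integrals in front of these $n$ maps. We interleave them. The supermartingale axiom then says that each pair of an integral and a map preserves the bound $\eta$.

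\paragraph{Contributions}
The theorem and the time-elapse function are due to~\cite{KUH19}. What we contribute is the proof.
\begin{itemize}
\item We prove soundness in full generality (Thm.~\ref{thm:main}) from the binomial theorem, linearity and monotonicity of integrals, and monotone convergence. Both earlier routes use these facts and further constructions besides.
\item We recover the tail bound and the two least-fixed-point theorems of~\cite{KUH19} as corollaries.
\end{itemize}

\paragraph{Organization}
The model is fixed in \S\ref{sec:prelim}. The whole proof is in \S\ref{subsec:higher}, and its consequences are in \S\ref{sec:cor}. We compare it with earlier proofs in \S\ref{sec:related} and conclude in \S\ref{sec:concl}. Half of one corollary is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}
We compute in $[0,\infty]$ with $0\cdot\infty=0$ and $a^0=1$. Addition and multiplication are then commutative, associative and distributive, so the binomial theorem holds. Vectors are ordered and integrated componentwise.

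We recall the model of~\cite{KUH19}, grouping its six kinds of command into two.

\begin{definition}[pCFG]
A \emph{probabilistic control flow graph} has a finite set $L$ of locations, a finite set $V$ of variables, and an initial configuration $c_{\mathrm{init}}$ in the space $S=L\times\mathbb{R}^V$ of \emph{configurations}. The command at the location of $c\in S$ determines a nonempty Borel set $\Succ(c)$ of \emph{successors}.
\begin{itemize}
\item We call $c$ \emph{random} if the command is a branch on Borel guards, a probabilistic branch, an assignment of a Borel function of the variables, or a sampling from a distribution on $\mathbb{R}$. The command then gives a probability measure $p_c$ on $\Succ(c)$, possibly a Dirac measure, which depends measurably on $c$.
\item We call $c$ \emph{nondeterministic} if the command chooses the next location from a given set, or the value of a variable from a given Borel set.
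\end{itemize}
\end{definition}

We fix an \emph{invariant} $I$, that is, a Borel set that contains $c_{\mathrm{init}}$ and is closed under successors. From now on all configurations lie in $I$. We also fix a Borel \emph{destination} $C\subseteq I$, a Borel \emph{reward function} $\Rew:I\to[0,\infty]$, and an integer $K\ge1$.

A \emph{scheduler} $\sigma$ gives each history $c_0\dots c_i$ a probability measure $\mu_{c_0\dots c_i}$ on $\Succ(c_i)$. This measure depends measurably on the history, and equals $p_{c_i}$ when $c_i$ is random. For a nonnegative Borel function $g$ of $c_0,\dots,c_{i+1}$ we write
\[
\bigl(\Int{i+1}\,g\bigr)(c_0,\dots,c_i)=\int g(c_0,\dots,c_i,c_{i+1})\,\mathrm{d}\mu_{c_0\dots c_i}(c_{i+1}),
\]
which is again a Borel function. As usual (see e.g.~\cite{Kal02}), the law of the run $c_0c_1\dots$ from $c_0$ under $\sigma$ is defined as the unique probability measure such that
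\begin{equation}\label{eq:law}
\E^\sigma_{c_0}[g(c_0,\dots,c_n)]=\Int{1}\Int{2}\cdots\Int{n}\,g
\end{equation}
for all $n$ and all Borel $g\ge0$.

\begin{definition}[accumulated reward, moments]
For a run $c_0c_1\dots$, let $T=\min\{i\mid c_i\in C\}$, with $\min\emptyset=\infty$. Let
\[
R=\sum_{i<T}\Rew(c_i),\qquad R_n=\sum_{i<\min(n,T)}\Rew(c_i).
\]
We write $v(t)=(t,t^2,\dots,t^K)$ and $\M(c)=\sup_\sigma\E^\sigma_c[v(R)]$. The supremum is taken separately in each component.
\end{definition}
The runtime $T$ is the special case $\Rew=1$.

\section{Soundness of Ranking Supermartingales}\label{sec:sound}
The supermartingale axiom is stated with the following operator.

\begin{definition}[nexttime operator $\X$]
For $f:I\to[0,\infty]$, let
\[
(\X f)(c)=\begin{cases}
\int f\,\mathrm{d}p_c&\text{if $c$ is random,}\\
\sup_{c'\in\Succ(c)}f(c')&\text{if $c$ is nondeterministic.}
\end{cases}
\]
On vector-valued functions, $\X$ acts componentwise.
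\end{definition}

We do not assume that $f$ is Borel. In general, $\int f$ means the supremum of $\int g$ over Borel functions $0\le g\le f$, which is the Lebesgue integral whenever that is defined. Any other monotone extension of the integral would serve equally well.

For every scheduler and every Borel $g$ with $0\le g\le f$,
\begin{equation}\label{eq:step}
\int g\,\mathrm{d}\mu_{c_0\dots c_i}\le(\X f)(c_i).
\end{equation}
If $c_i$ is random, this is monotonicity of the integral. Otherwise it holds because an average over $\Succ(c_i)$ is at most the supremum over that set.

\subsection{The Idea for Second Moments}
Take $K=2$ and $\Rew=1$. The time-elapse function of~\cite{KUH19} is
\[
(x_1,x_2)\mapsto(x_1+1,\;x_2+2x_1+1),
\]
and it sends $(t,t^2)$ to $(t+1,(t+1)^2)$. Start from $(0,0)$ and read a finite part of a run backwards. Apply this function at each configuration outside $C$, and reset to $(0,0)$ at each configuration in $C$.

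\begin{example}
If $c_2$ is the only one of $c_0,\dots,c_3$ in $C$, we get
\[
(0,0)\overset{c_3}{\longmapsto}(1,1)\overset{c_2}{\longmapsto}(0,0)\overset{c_1}{\longmapsto}(1,1)\overset{c_0}{\longmapsto}(2,4)=(T,T^2).
\]
\end{example}
The reset erases whatever happened after the destination was reached. It is also affine, like the time-elapse function. The probabilistic argument can therefore treat termination like any other step.

\subsection{The Proof for Higher Moments}\label{subsec:higher}
\begin{definition}[time-elapse function $\El_a$, step map $\Phi_c$]
For $a\in[0,\infty]$ and $c\in I$, define $\El_a,\Phi_c:[0,\infty]^K\to[0,\infty]^K$ by
\[
\El_a(x)_k=a^k+\sum_{j=1}^k\binom kj a^{k-j}x_j,\qquad
\Phi_c(x)=\begin{cases}\El_{\Rew(c)}(x)&c\notin C\\ 0&c\in C.\end{cases}
\]
\end{definition}

The map $(c,x)\mapsto\Phi_c(x)$ is Borel. Each $\Phi_c$ is affine with coefficients in $[0,\infty]$. Hence it is monotone, and by linearity it commutes with integration of Borel functions against any probability measure.

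\begin{definition}[ranking supermartingale for $K$-th moments]
This is a function $\eta:I\to[0,\infty]^K$ such that
\begin{equation}\label{eq:axiom}
\bigl(\X(\Phi_c\circ\eta)\bigr)(c)\le\eta(c)\qquad\text{for all }c\in I.
\end{equation}
\end{definition}
For $c\notin C$, this is the ranking condition of~\cite{KUH19}. For $c\in C$, it only says $0\le\eta(c)$. So every ranking supermartingale in the sense of~\cite{KUH19}, restricted to $I$, is one in our sense. We also allow infinite values.

\begin{theorem}[soundness]\label{thm:main}
If $\eta$ is a ranking supermartingale for $K$-th moments, then $\M(c)\le\eta(c)$ for all $c\in I$.
\end{theorem}

We need one lemma, which involves no probability.

\begin{lemma}\label{lem:run}
On every run, $v(R_n)=\Phi_{c_0}\Phi_{c_1}\cdots\Phi_{c_{n-1}}(0)$.
\end{lemma}
\begin{proof}
Let $m=\min(n,T)$. Then $\Phi_{c_m}\cdots\Phi_{c_{n-1}}(0)=0=v(0)$, because either the composite is empty or $c_m\in C$. For $i<m$, the binomial theorem gives $\Phi_{c_i}(v(t))=v(\Rew(c_i)+t)$. So the remaining $m$ maps take $v(0)$ to $v(R_n)$.\qed
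\end{proof}

\begin{proof}[of Thm.~\ref{thm:main}]
Fix $\sigma$, $c_0$ and $n\ge1$. For $j>i$, the integral $\Int{j}$ holds $c_i$ fixed, so it commutes with $\Phi_{c_i}$. By (\ref{eq:law}) and Lem.~\ref{lem:run},
\begin{equation}\label{eq:main}
\begin{aligned}
\E^\sigma_{c_0}[v(R_n)]
&=\Int{1}\Int{2}\cdots\Int{n}\;\Phi_{c_0}\Phi_{c_1}\cdots\Phi_{c_{n-1}}(0)\\
&=\bigl(\Int{1}\Phi_{c_0}\bigr)\bigl(\Int{2}\Phi_{c_1}\bigr)\cdots\bigl(\Int{n}\Phi_{c_{n-1}}\bigr)(0).
\end{aligned}
\end{equation}
Each bracket preserves the bound $\eta$. Indeed, if $g$ is Borel and $0\le g(c_0,\dots,c_{i+1})\le\eta(c_{i+1})$ everywhere, then monotonicity of $\Phi_{c_i}$, (\ref{eq:step}) and (\ref{eq:axiom}) give
\[
\Int{i+1}\Phi_{c_i}(g)\le\bigl(\X(\Phi_{c_i}\circ\eta)\bigr)(c_i)\le\eta(c_i),
\]
and the left-hand side is a Borel function of $c_0,\dots,c_i$. Start from $0\le\eta(c_n)$ and apply the brackets from right to left. This gives $\E^\sigma_{c_0}[v(R_n)]\le\eta(c_0)$. Since $R_n$ increases to $R$, monotone convergence gives $\E^\sigma_{c_0}[v(R)]\le\eta(c_0)$, and $\sigma$ was arbitrary.\qed
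\end{proof}

\begin{remark}\label{rem:discount}
The proof uses no law relating the maps $\Phi_c$ to one another. For example, let $\gamma:I\to[0,1]$ be a Borel discount factor, and replace $x_j$ by $\gamma(c)^jx_j$ in the definition of $\Phi_c$. Then $\Phi_c(v(t))=v(\Rew(c)+\gamma(c)t)$ for $c\notin C$. The same proof shows that (\ref{eq:axiom}) now bounds the moments of the discounted reward $\sum_{i<T}\gamma(c_0)\cdots\gamma(c_{i-1})\Rew(c_i)$.
\end{remark}

\section{From Soundness to Tail Probabilities and Fixed Points}\label{sec:cor}
We first recover the tail bound~\cite[Cor.~4.3]{KUH19}.

\begin{corollary}
Let $\eta$ be a ranking supermartingale for $K$-th moments, and put $\eta_0=1$. For the run from $c_{\mathrm{init}}$ under any scheduler, and any $d>0$,
\[
\Pr(R\ge d)\le\min_{0\le k\le K}\frac{\eta_k(c_{\mathrm{init}})}{d^k}.
\]
\end{corollary}
\begin{proof}
Take expectations in $d^k\,1_{\{R\ge d\}}\le R^k$ and apply Thm.~\ref{thm:main}.\qed
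\end{proof}

Next let $(F\eta)(c)=(\X(\Phi_c\circ\eta))(c)$. This is the operator $F_K$ of~\cite{KUH19}, restricted to $I$. It is a monotone map on the complete lattice of functions $I\to[0,\infty]^K$, so it has a least fixed point $\mu F$ by the Knaster--Tarski theorem. In~\cite[App.~C]{KUH19}, soundness is derived from the first statement below. Here the order is reversed.

\begin{corollary}\label{cor:lfp}
We have $\M\le\mu F$. If there are no nondeterministic configurations, then $\M=\mu F$.
\end{corollary}
The inequality is Thm.~\ref{thm:main} with $\eta=\mu F$. The equality is read off from (\ref{eq:main}); see Appendix~\ref{app:lfp}.

\section{Related Work}\label{sec:related}
The earlier arguments are elementary too, and our gain lies in the constructions that can be left out. Table~\ref{tab:cmp} lists them. We do not count the definition of the law of runs, which every proof needs.

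\begin{table}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & \cite{KUH19} & \cite{WHR21}, adapted & here\\
\hline
one-step bound (\ref{eq:step}), iterated over $n$ steps & $\bullet$&$\bullet$&$\bullet$\\
binomial theorem, linearity, monotone convergence & $\bullet$&$\bullet$&$\bullet$\\
\hline
shifted schedulers and their path measures & $\bullet$&&\\
induction over all schedulers at once & $\bullet$&&\\
least fixed point & $\bullet$&&\\
composition law (\ref{eq:comp}) &&$\bullet$&\\
auxiliary process, frozen at termination &&$\bullet$&\\
integration of $\eta$ along the run &&$\bullet$&\\
\hline
\end{tabular}
\medskip
\caption{Ingredients of the soundness proofs.}\label{tab:cmp}
\end{table}

\paragraph{The Fixed-Point Approach}
The proof in~\cite[App.~C]{KUH19} is the only earlier one we know of that is written in this generality. From it we keep the truncation $R_n$, the bound (\ref{eq:step}), and the observation that time elapse commutes with integrals. That proof introduces shifted schedulers $\sigma^c(\rho)=\sigma(c\rho)$. It expresses the $(n+1)$-step moments under $\sigma$ through the $n$-step moments under $\sigma^c$, bounds them by $F^n(0)$ for all schedulers at once, and concludes with the Knaster--Tarski theorem. Here Lem.~\ref{lem:run} and the rearrangement (\ref{eq:main}) replace that recursion, so the scheduler and the starting point never change.

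Aguirre, Katsumata and Kura~\cite{AKK22} place the higher-moment transformer in a categorical framework. Kura, Unno and Tsukada~\cite{KUT26} treat the moment equations as an affine fixed-point system in order to certify lower bounds. Their upper bounds again come from the Knaster--Tarski theorem.

\paragraph{The Moment-Semiring Approach}
Wang, Hoffmann and Reps~\cite{WHR21} treat signed costs and interval bounds, for which they need an optional stopping theorem. We do not cover those results. For upper bounds on nonnegative costs, monotone convergence suffices, and their argument adapts to schedulers. This adapted version is the shortest earlier argument we know of, so it is the one in Table~\ref{tab:cmp}.

In our notation, it shows that $Y_n=\El_{R_n}(\eta(c_{\min(n,T)}))$ is a supermartingale that dominates $v(R_n)$. This rests on the law
\begin{equation}\label{eq:comp}
\El_a(\El_b(x))=\El_{a+b}(x)\qquad\text{for all vectors }x,
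\end{equation}
which comes from the binomial theorem together with associativity of the semiring product. The law is needed for general $x$ because $\eta(c)$ need not be a vector of powers. We evaluate composites only on vectors of powers, where the binomial theorem alone suffices. We also never form a random variable out of $\eta$, so its measurability plays no role. This matters in Cor.~\ref{cor:lfp}, since a supremum over a continuum of choices need not preserve Borel measurability.

\paragraph{Program Transformations}
Schr\"oer and Katoen~\cite{SK26} reduce higher moments to first moments, for discrete programs without nondeterminism. They add a variable $\tau$ for the reward collected so far, and replace a reward $a$ by $(\tau+a)^k-\tau^k$. To obtain Thm.~\ref{thm:main} in this way, one must still turn $\eta$ into a certificate for the new program. The natural candidate is $\El_\tau(\eta(c))_k-\tau^k$, and checking it leads back to (\ref{eq:comp}).

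\paragraph{Classical Sources}
Recursions and upper bounds for moments of hitting times have a long history; see e.g.\ Silvestrov~\cite{Sil96}. Writing a random series as a composite of affine maps, with the latest map innermost, is the backward iteration surveyed by Diaconis and Freedman~\cite{DF99}. Bounding a nonnegative total cost by iterating a one-step inequality is standard in dynamic programming~\cite{Str66}. Our proof applies the last two ideas to the vector of powers, with the zero map standing for termination.

\section{Conclusions and Future Work}\label{sec:concl}
We derived the soundness of ranking supermartingales for higher moments from an identity on single runs and a rearrangement of integrals. Nonnegativity of rewards is essential to the argument: it makes the step maps monotone and the truncations increasing. We leave open whether the results of~\cite{WHR21} on signed costs have an equally short proof.

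\appendix
\section{Omitted Proof in \S\ref{sec:cor}}\label{app:lfp}
\begin{proof}[of the equality in Cor.~\ref{cor:lfp}]
Without nondeterminism there is only one scheduler $\sigma$, and $\mu_{c_0\dots c_i}=p_{c_i}$. The bracket $\Int{i+1}\Phi_{c_i}$ therefore sends a Borel function $h(c_{i+1})$ to the Borel function $(Fh)(c_i)$. So (\ref{eq:main}) reads
\[
\E^\sigma_{c_0}[v(R_n)]=F^n(0)(c_0).
\]
By monotone convergence, the Borel functions $F^n(0)$ increase to $\M$. Finite sums, multiplication by a constant in $[0,\infty]$, and integrals all preserve such increasing limits. Hence $F(\M)=\lim_nF^{n+1}(0)=\M$, which gives $\mu F\le\M$. The reverse inequality is the first part of the corollary.\qed
\end{proof}

\end{document}
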